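\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\HH}{\mathbb H}
\newcommand{\g}{\mathfrak g}
\newcommand{\s}{\mathfrak s}
\newcommand{\G}{\Gamma}
\newcommand{\cG}{\mathcal G}
\newcommand{\cA}{\mathcal A}
\newcommand{\cU}{\mathcal U}
\newcommand{\cE}{\mathcal E}
\newcommand{\rb}{\bar\rho}
\newcommand{\eps}{\epsilon}
\newcommand{\eo}{\langle\epsilon\rangle}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
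\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Cor}{Cor}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\trd}{trd}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\rec}{rec}
\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sha}{\mathord}{mcy}{"58}

\begin{document}

\title[Lifting Galois representations to $\Z_2$]{Lifting mod $2$ Galois representations\\ of global fields to $\Z_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every continuous representation of the absolute Galois group of a global function field in $\GL_n(\FF_2)$ lifts to $\GL_n(\Z_2)$. Over a number field we prove the same for all semisimple representations, which is the case $k=\FF_2$ of a conjecture of Luo, and for all representations that are tamely ramified above $2$. In this generality, lifts were previously known modulo $4$ and over ramified extensions of $\Z_2$.

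The proof represents each obstruction class by a divisor of degree zero on the places of a splitting field, and cancels this divisor with Kummer classes. Along the way we construct local lifts with prescribed determinant.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Let $F$ be a global field with absolute Galois group $G_F$, let $k$ be a finite field of characteristic $p$, and let $\rb\colon G_F\to\GL_n(k)$ be a continuous representation. The smallest complete discrete valuation ring of characteristic zero to which $\rb$ might lift is the ring of Witt vectors $W(k)$. We study the existence of such a lift when $k=\FF_2$, so that $W(k)=\Z_2$.

\subsection{}
Khare \cite{Kh} proved that two-dimensional representations lift modulo $p^2$, and Serre observed that the proof works over any field. Their question whether this holds in every dimension \cite[Question 1.1]{KL} has a negative answer over general fields, for every $p$, by Merkurjev and Scavia \cite{MS1,MS2}. Over local fields, lifts modulo $p^2$ were constructed by B\"ockle \cite{Bo}, lifts to characteristic zero in the $p$-adic case by Emerton and Gee \cite{EG}, and lifts to $W(k)$ by Luo \cite{L1}.

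\subsection{}
Over global fields, the method of Ramakrishna \cite{Ra} gives lifts under hypotheses on $p$ and on the image of $\rb$; see \cite{BoKh,KLR,HR,FKP}. Two recent theorems apply to arbitrary $\rb$. Luo \cite[Theorem 1.1]{L2} constructs a finitely ramified lift to characteristic zero, after a ramified extension of the coefficient ring that depends on $\rb$. Scavia \cite[Theorem 1.2]{Sc} constructs a lift modulo $4$ when $p=2$. For every odd $p$, Scavia also gives representations, over $\Q$ and over suitable function fields, that do not lift modulo $p^2$ \cite[Theorem 1.3]{Sc}.

Two questions remain. The first is whether, for $p=2$, every $\rb$ lifts to $W(k)$. The second is Luo's conjecture that every semisimple $\rb$ lifts to $W(k)$; see \cite[Remark 1.2(3)]{L2}, where a proof is announced for future work.

\subsection{}
Let $\g=M_n(\FF_2)$, on which $G_F$ acts by conjugation through $\rb$. Let $\Sha^1_\omega(\g)$ be the group of classes in $H^1(F,\g)$ that vanish on every procyclic subgroup of $G_F$. These classes are inflated from the finite group $\rb(G_F)$.

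\begin{theorem}\label{t:main}
Let $F$ be a global field and let $n\ge1$. A continuous representation $\rb\colon G_F\to\GL_n(\FF_2)$ lifts to a continuous representation $G_F\to\GL_n(\Z_2)$ in each of the following cases:
\begin{enumerate}
\item[\rm(1)] $F$ is a function field;
\item[\rm(2)] $\rb$ is semisimple;
\item[\rm(3)] $F$ is a number field, and $\Sha^1_\omega(\g)\to H^1(F_v,\g)$ is zero for all $v\mid 2$.
\end{enumerate}
\end{theorem}

For $k=\FF_2$, assertion (1) answers the first question over function fields, and assertion (2) is Luo's conjecture. The condition in (3) holds if $\rb(G_{F_v})$ has cyclic Sylow $2$-subgroups for all $v\mid2$. In particular, it holds if $\rb$ is tamely ramified above $2$.

\begin{remark}
We do not know whether the condition in (3) can be dropped, so the first question stays open for general non-semisimple representations of number fields. Our lifts, like those of \cite{KLR}, may be ramified at infinitely many places. The proof is restricted to $k=\FF_2$ because it uses that $\g$ is additively generated by idempotents.
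\end{remark}

\subsection{}
The obstruction to each step of the lifting lies in a relative cohomology group $\HH^2(M)$, where $M$ is $\g$ or its traceless part. We compute this group as
\[ \HH^2(M)\cong\big(M[X]_0\big)_\G, \]
the coinvariants of the divisors of degree zero with coefficients in $M$ on a set $X$ of places of a splitting field. This is a relative form of the formula of Borovoi and Kaletha \cite[\S4.4]{BK}, which extends Tate's computation for tori \cite{Ta}.

We first construct a lift modulo $4$ for which every involution $1-2e$, with $e$ a nonzero idempotent, generates some inertia group. The formula moves every later obstruction to these finitely many places, even when it is locally trivial. There we cancel it by changing the previous binary digit of the lift. Changing earlier digits is a device of \cite{HR,FKP}, and diagonal inertia of $p$-power order is used in \cite{L2}. Over $\Z_2$ the device is needed already in passing from $\Z/4$ to $\Z/8$, where the change of the obstruction has a quadratic term.

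\subsection{}
Section \ref{s:local} constructs local lifts whose determinants agree, up to sign, with a global character. Section \ref{s:H2} computes $\HH^2$ and constructs the Kummer classes. Section \ref{s:four} treats the lift modulo $4$; the hypotheses of Theorem \ref{t:main} are used only there. Section \ref{s:higher} passes from $\Z/4$ to $\Z_2$. Appendix \ref{app} contains a lemma on matrices.

\subsection*{Notation and terminology}
\begin{itemize}
\item Representations and cochains are continuous.
\item $\s=[\g,\g]$ is the space of traceless matrices. The trace form identifies $\g^*$ with $\g$ and $\s^*$ with $\g/\FF_2$. The space $\g$ has a basis of idempotents. We fix a basis $Y_1,\dots,Y_r$ of $\s$ consisting of nilpotent matrices of rank one.
\item $\eps$ is the $2$-adic cyclotomic character, and $\eo$ is its projection to $1+4\Z_2$. We say that a character is $\pm\eps^s$ if it is $\eo^s$ times a character of order at most $2$. A lift of rank $n$ to $\Z_2$ is \emph{normalized} if its determinant is $\pm\eps^{\binom n2}$.
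\item A non-archimedean local field or place is \emph{odd} if its residue cardinality $q$ is odd. Its maximal pro-$2$ Galois group is then generated by a Frobenius element $\sigma$ and an inertia element $\tau$, subject to $\sigma\tau\sigma^{-1}=\tau^q$.
\item $M[X]$ is the group of finite sums $\sum m_w\cdot w$ with $w\in X$ and $m_w\in M$. The subgroup $M[X]_0$ is defined by $\sum m_w=0$. A group in a subscript denotes coinvariants.
\item $(x)$ is the quadratic Kummer character of a nonzero field element $x$.
\end{itemize}

\section{Normalized local lifts}\label{s:local}

Let $K$ be a non-archimedean local field of characteristic $\ne2$, let $\Delta$ be a finite abelian group of odd order, and put $G=G_K\times\Delta$. Put $H=\ker\eo$, and write $G=H\rtimes\varphi^{\Z_2}$. Let $P\subset H$ be the kernel of the maximal pro-$2$ quotient of $G$. If $K$ is odd, then $P$ has odd order and $H/P\cong\Z_2$. If $K$ is dyadic, then wild inertia acts trivially on every simple $\FF_2[G]$-module, so $P$ acts on such a module through a group of odd order.

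\subsection{Simple modules}

\begin{lemma}\label{l:simple}
Let $T$ be a simple $\FF_2[G]$-module of dimension $t$. Then $\End_P(T)$ is a product of fields. For every $m\in\Z$, the module $T$ has a lift to $\Z_2$ with determinant $\pm\eps^{m\binom t2}$ to which all its $H$-endomorphisms lift.
\end{lemma}

\begin{proof}
The simple submodules of an isotypic component of $T|_P$ form a projective space of odd cardinality. The stabilizer of the component acts on this space through a $2$-group, so it fixes a point. Since $T$ is simple, the component is a simple $P$-module. This proves the first assertion and gives $T=\Ind_{G_1}^GT_1$, where $G_1=G_{K_1}\times\Delta$ contains $P$ and $T_1|_P$ is simple. Put $C=\End_P(T_1)$ and $c=[C:\FF_2]$. The dimension of $T_1$ over $C$ is odd, being a character degree of a group of odd order.

Lift $T_1$ as a module over the image of $P$. This lift has endomorphism ring $W(C)$. The lifts of $g\in G_1$ compatible with its conjugation action on $P$ are $W(C)$-semilinear, and they form a coset of $1+2W(C)$. As the rank is odd, exactly one of them has a Teichm\"uller determinant in a fixed $W(C)$-basis. These elements define a lift of the $G_1$-module $T_1$ with finite image.

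We may multiply this lift by a cocycle $\mu\colon G_1\to1+2W(C)$ and induce to $G$. The ring $W(\End_PT)$ acts equivariantly on the result, so all $H$-endomorphisms lift. If the norm of $\mu$ to $\Z_2$ is $\pm\eps^{cs}$, then the determinant is $\pm\eps^{ts}$. For odd $t$ we take $\mu=\eps^{m(t-1)/2}$. For even $t$ it suffices to find $\mu$ with norm $\pm\eps^{c/2}$, and then to use $\mu^{m(t-1)}$. There are three cases.

(a) \emph{$\FF_4\subset C$, and $H\cap G_1$ acts trivially on $\FF_4$.} The norm $1+2W(\FF_4)\to\Z_2^\times$ is surjective. So a suitable cocycle of $G_1/(H\cap G_1)\cong\Z_2$ with values in $1+2W(\FF_4)$ works.

(b) \emph{$K$ is dyadic.} The image of inertia is cyclic of odd order. It generates a subfield $k_1\subset\End(T)$, because the idempotents of the algebra it generates commute with $G$. If $[k_1:\FF_2]$ is odd, then the $2$-part of Frobenius acts centrally, hence trivially. So $G$ and $P$ have the same image, $c$ is even, and (a) applies.

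Otherwise $\FF_4\subset k_1$. This subfield commutes with $P$, so it embeds in $C$, and $G_K$ acts on $\FF_4^\times$ as it does on the cube roots of unity. The $2$-adic Tate module of the elliptic curve $y^2+y=x^3$ is free of rank one over $W(\FF_4)$, with semilinear Galois action and determinant $\eps$. It gives a cocycle in $W(\FF_4)^\times$ of norm $\pm\eps$. We take for $\mu$ its projection to $1+2W(\FF_4)$.

(c) \emph{$K$ is odd.} Let $q,\sigma,\tau$ refer to $K_1$. If $q\equiv\pm1\pmod 8$, take $\mu=\eo^{1/2}$. Suppose $q\equiv\pm3\pmod 8$. Then $K_1/K$, whose degree is a power of $2$, is totally ramified. If wild inertia acts trivially on $T$, then so does the pro-$2$ part of tame inertia. In that case $K_1=K$, the degree $c$ is even, and (a) applies.

Otherwise wild inertia has no fixed vector, so each of its simple constituents in $T_1$ is a vector space over $\FF_2(\mu_\ell)$, where $\ell$ is the residue characteristic. Since $2$ is not a square in $\FF_q$, the $2$-part of $q-1$ divides $c$. Let $C'\subset C$ be the largest subfield whose degree $d$ is a power of $2$. By (a) we may assume that $\tau$ acts nontrivially on $\FF_4$. Then $\tau$ generates $\Gal(C'/\FF_2)$. So $d$ divides $q-1$, and $(q-1)/d$ is odd.

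Choose $\sigma$ acting trivially on $C'$. Choose $u\in1+2W(C')$ of norm $-1$, and let $y\in1+2W(\FF_4)$ be a square root of whichever of $\pm q$ is $5$ modulo $8$. In $W(C')^\times\rtimes\Gal(C'/\FF_2)$ we have
\[ y\,(u\tau)\,y^{-1}=-u\tau=(u\tau)^q. \]
Hence $\mu(\sigma)=y$, $\mu(\tau)=u$ defines a cocycle, and it has the required norm.
\end{proof}

\subsection{Arbitrary modules}
Without the condition on the determinant, the existence of a lift in the next proposition is due to Luo \cite{L1}.

\begin{proposition}\label{p:local}
Every finite $\FF_2[G]$-module $V$ has a normalized lift $\tilde V$ such that the radical filtration of $V|_H$ lifts to a $G$-stable filtration of $\tilde V$ with free quotients. If $K$ is odd, we may require in addition that all $H$-endomorphisms of $\gr V$ lift to $\gr\tilde V$.
\end{proposition}

\begin{proof}
Let $V=V_0\supset V_1\supset\cdots$ be the filtration, and put $L_i=V_i/V_{i+1}$. For each simple $G$-module $T$, of dimension $t$ and multiplicity $m_T$ in $V$, choose $\tilde T$ as in Lemma \ref{l:simple} with $m=m_T$. Non-isomorphic simple $G$-modules have no nonzero $P$-homomorphisms between them, since $G/P$ is a pro-$2$ group. So if the $H$-modules $M,M'$ are direct sums of modules $\tilde T$, then all $H$-homomorphisms between their reductions lift. Moreover, $\End_H(M)$ is a product of matrix algebras over unramified rings, and its reduced trace to $\Z_2$ puts $\Hom_H(M,M')$ and $\Hom_H(M',M)$ in perfect duality.

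\emph{Step 1.} Let $e_i\in H^1(G,\Hom(L_i,V_{i+1}))$ be the class of $V_i$. By local duality it defines a linear form on
\[ H^1\big(G/H,\Hom_H(V_{i+1},L_i)\big)=\Hom_H(L_{i+1},L_i)_{G/H}, \]
that is, a $G$-homomorphism $u_i\colon L_i\to L_{i+1}$. We obtain a chain $L_0\to L_1\to\cdots$.

\emph{Step 2.} We lift this chain. Write $T[a,b]$ for the chain with $T$ in degrees $a,\dots,b$ and identity maps between them. A simple submodule $T$ of the first nonzero term $L_a$ generates a subchain $T[a,b]$. An $H$-retraction $L_b\to T$ shows that this subchain is a direct summand over $H$. By induction, $L_\bullet=\bigoplus_jT_j[a_j,b_j]$ over $H$, and $\varphi$ acts by the diagonal action times a block unipotent $H$-automorphism.

Lift that automorphism to a block unipotent $H$-automorphism of the chain $M_\bullet=\bigoplus_j\tilde T_j[a_j,b_j]$. We may also multiply $\varphi$ by an arbitrary element of $1+4\Z_2$ on each block. This makes $M_\bullet$ a chain of $G$-modules lifting $L_\bullet$.

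\emph{Step 3.} Suppose that $V_{i+1}\to L_{i+1}$ has been lifted to $\tilde V_{i+1}\to M_{i+1}(i+1)$, where $(j)$ is the twist by $\eps^j$. Put
\[ N=\Hom(M_i(i),\tilde V_{i+1}),\qquad N'=N^*(1),\qquad Q=\Hom_H(M_{i+1},M_i)\subset N'. \]
Then $Q/2=(N'/2)^H$, and hence $Q/2^j=(N'/2^j)^H$ for all $j$. So the kernel of $H^1(G,N'/2)\to H^1(G,N'/2^j)$ equals that of $(Q/2)_{G/H}\to(Q/2^j)_{G/H}$. The lift of $u_i$ is an invariant linear form $Q\to\Z_2$, so $e_i$ annihilates this kernel. By duality $e_i$ lifts to $H^1(G,N/2^j)$ for all $j$, hence to $H^1(G,N)$. Descending induction gives $\tilde V$ with $\gr\tilde V=\bigoplus M_i(i)$. If $K$ is odd, then $\eps$ is trivial on $H$, which gives the last assertion.

\emph{Step 4.} Put $t_j=\dim T_j$ and $m_j=b_j-a_j+1$. We have $\det\tilde V=\pm\eps^s$ for some $s$, and the scalars in Step 2 change $s$ by an arbitrary element of the ideal $J\subset\Z_2$ generated by the $t_jm_j$. Using $\binom{x+y}2=\binom x2+\binom y2+xy$, we find
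\[ s\equiv\sum_T\Big(m_T^2\binom t2+t\binom{m_T}2\Big)=\sum_T\binom{t\,m_T}2\equiv\binom{\dim V}2\pmod J. \]
So $\tilde V$ can be normalized.
\end{proof}

\subsection{Ramified lifts of unramified representations}

\begin{lemma}\label{l:aux}
Let $K$ be odd, and let $\rb\colon G_K\to\GL_n(\FF_2)$ be unramified, with Frobenius a unipotent matrix $g$. Let $Y\in\g$ commute with $g$. If $Y$ is nilpotent, there are a lift $\tilde Y$ of $Y$ and normalized lifts $\rho^{(t)}$ of $\rb$, for $t\in2\Z_2$, such that
\[ \rho^{(t)}(\tau)=1+t\tilde Y,\qquad \rho^{(t)}\equiv\rho^{(t')}\pmod{t-t'}. \]
If $Y$ is idempotent, the same holds for $t\in\{0,-2\}$.
\end{lemma}

\begin{proof}
In the idempotent case take $\tilde Y$ idempotent, and send $\sigma$ to a lift of $g$ that commutes with $\tilde Y$ and has determinant $q^{\binom n2}$.

In the nilpotent case let $\tilde Y$ be multiplication by $x$ on $\bigoplus_j\Z_2[x]/(x^{m_j})$. Then $g$ lifts to a $\Z_2[x]$-automorphism $\tilde g$. Its determinant is a product of $m_j$-th powers of units. Rescaling the summands, we make it $q^{\sum_{i<j}m_im_j}$. The substitution $S_t\colon x\mapsto((1+tx)^q-1)/t$ is polynomial in $t$ and trivial modulo $2$. It conjugates $1+t\tilde Y$ to its $q$-th power, and $\det S_t=q^{\sum\binom{m_j}2}$. Send $\sigma$ to $S_t\tilde g$.
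\end{proof}

\section{Relative $H^2$ in terms of divisors}\label{s:H2}

Let $F$ be a global field of characteristic $\ne2$, and let $E/F$ be a finite Galois extension containing $\sqrt{-1}$, with group $\G$. Let $S_0$ be a finite nonempty set of places of $F$ containing the archimedean places, the dyadic places, and those ramified in $E$. Call a place \emph{split} if it lies outside $S_0$ and splits completely in $E$. Let $X$ be the set of places of $E$ above split places; $\G$ acts freely on $X$.

Let $\cG$ be the Galois group of the maximal extension of $F$ unramified outside $S_0$ and the split places. The letter $S$ will denote the union of $S_0$ with a finite set of split places. We write $G_v$ and $G_w$ for local Galois groups.

\subsection{The formula}
For a finite $\cG$-module $M$, let $\HH^i(M)$ be the cohomology of the mapping fiber of $C^\bullet(\cG,M)\to\bigoplus_{v\in S_0}C^\bullet(G_v,M)$. A class is represented by a pair $(c,(f_v))$, where $c$ is an $i$-cocycle and $c|_{G_v}=df_v$.

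Now let $M$ be a finite $\FF_2[\G]$-module. We identify $H_1(\G,M)$ with the dual of $H^1(\G,M^*)$. For $g\in\G$ and $Y\in M^g$, we write $g\otimes Y$ for the form $a\mapsto\langle Y,a(g)\rangle$. The local invariants identify $\bigoplus_{v\text{ split}}H^2(F_v,M)$ with $M[X]_\G$.

\begin{proposition}\label{p:H2}
\begin{enumerate}
\item[\rm(1)] There is a functorial exact sequence
\[ 0\to H_1(\G,M)\to\HH^2(M)\xrightarrow{\ \inv\ } M[X]_\G\to M_\G\to0. \]
\item[\rm(2)] We have $\HH^2(\FF_2[\G]\otimes M)=M[X]_0$, and the augmentation induces an isomorphism $\Cor\colon(M[X]_0)_\G\to\HH^2(M)$.
\item[\rm(3)] Let $v\in S_0$ be odd and unramified in $E$, with Frobenius $g$. For $z\in H^1(F_v,M)$, the class of $(0,z)$ is $g\otimes z(\tau)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Define $\HH^i_S$ with $G_{F,S}$ in place of $\cG$, so that $\HH^i=\varinjlim\HH^i_S$. There is an exact sequence
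\begin{multline*}
\bigoplus_{S\smallsetminus S_0}H^1(F_v,M)\to H^2_c(G_{F,S},M)\to\HH^2_S(M)\\
\to\bigoplus_{S\smallsetminus S_0}H^2(F_v,M)\to H^3_c(G_{F,S},M)\to\HH^3_S(M)\to0.
\end{multline*}
By Poitou--Tate duality \cite[I.4.10, II.3.2]{Mi}, the group $H^i_c(G_{F,S},M)$ is dual to $H^{3-i}(G_{F,S},M^*)$. Thus $H^3_c=M_\G$. The cokernel of the first arrow is dual to the group of classes in $H^1(G_{F,S_0},M^*)$ that vanish on $S\smallsetminus S_0$. For large $S$ this group is $H^1(\G,M^*)$, by Chebotarev's theorem. This proves (1) and shows that $\HH^3(M)=0$.

The first assertion of (2) is a case of (1). The functors $\HH^2(M)$ and $(M[X]_0)_\G$ are right exact, and by (1) they agree on free modules. This gives the second assertion. Assertion (3) is the formula for the local pairing of $z$ with an unramified class.
\end{proof}

\subsection{Kummer classes with prescribed local behavior}
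Let $\Omega/F$ be a finite Galois extension that contains $E$ and is unramified outside $S$. Let $\cA$ be the largest quotient of $\Gal(\Omega/E)$ of exponent dividing $2$. A family of classes $\xi_w\in E_w^\times/E_w^{\times2}$, indexed by the places above $S$, is \emph{balanced} if it is trivial above $S_0$ and $\sum\rec_w(\xi_w)=0$ in $\cA$. Here $\rec_w$ is the reciprocity map. Let $\cU\subset E^\times/E^{\times2}$ be the finite group of classes with even valuation outside $S$.

\begin{lemma}\label{l:kummer}
For a balanced family $\xi$ there is $\phi\in\Gal(\Omega(\sqrt\cU)/\Omega)$ with the following property. Let $w'\in X$ lie outside $S$, split in $\Omega$, and have Frobenius $\phi$. Then some $x\in E^\times$ has the local classes $\xi_w$ above $S$, and outside $S$ has odd valuation exactly at $w'$.
\end{lemma}

\begin{proof}
The character $y\mapsto\prod(\xi_w,y)_w$ of $\cU$ is trivial on the classes that become squares in $\Omega$. By Kummer theory it is given by some $\phi$. The family $\xi$, completed by a uniformizer at $w'$, is then orthogonal to $\cU$ under the Hilbert symbols. By Poitou--Tate duality for $\mu_2$, it comes, up to a unit at $w'$, from an element with even valuation outside $S$ and $w'$.
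\end{proof}

There are infinitely many such $w'$, by Chebotarev's theorem. The next proof follows Neukirch's argument with three primes \cite[(9.5.9)]{NSW}; we need a version that controls the inertia groups.

\begin{proposition}\label{p:scholz}
Let $\xi^1,\dots,\xi^r$ be balanced families of unit classes. There are $x_1,\dots,x_r\in E^\times$ with these local classes, each of odd valuation at some place, that satisfy the following condition. If $x_i$ has odd valuation at $w$, then $w\in X$, the place $w$ splits in $\Omega$, and $\gamma x_j$ is a square at $w$ for all $(\gamma,j)\ne(1,i)$, $\gamma\in\G$.
\end{proposition}

\begin{proof}
Once $x_1$ is found, we adjoin all $\sqrt{\gamma x_1}$ to $\Omega$, enlarge $S$, and extend the other families trivially. They stay balanced, because $x_1$ has even valuation above the old $S$. So we may assume that $r=1$.

Use Lemma \ref{l:kummer} to choose places $w_1,w_2,\dots$ above distinct places of $F$, with corresponding elements $y_1,y_2,\dots$. For $\gamma\ne1$, let $l_{ij}(\gamma)\in\FF_2$ be $0$ if $\gamma y_i$ is a square at $w_j$, and $1$ otherwise. The $\gamma y_i$ are independent modulo squares in $\Omega(\sqrt\cU)$, as their valuations show. So when choosing $w_j$ we can prescribe $l_{ij}$ for all $i<j$. The Hilbert symbols $(\gamma y_i,y_j)$ are trivial above $S$, and the product formula gives
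\begin{equation}\label{e:recip}
l_{ij}(\gamma)=l_{ji}(\gamma^{-1}).
\end{equation}

We claim that $l_{ii}(\gamma)=0$ if $\gamma$ has order $2$. Compare the binary quadratic forms $\mathrm{Tr}(y_iz^2)$ and $\mathrm{Tr}(z^2)$ on $E$ over $E^\gamma$. Above $S_0$ they are isomorphic. At every other place, except the one below $w_i$, both admit unimodular lattices. So their Hasse invariants agree at all these places, and hence also below $w_i$. There the forms are $\langle y_i,\gamma y_i\rangle$ and $\langle1,1\rangle$. This proves the claim.

Thus $l_{ii}(\gamma)=h_i(\gamma)+h_i(\gamma^{-1})$ for a function $h_i$, which we choose to depend only on the function $l_{ii}$. For $i<j$, prescribe $l_{ij}(\gamma)=h_i(\gamma)$ if no $i'$ with $i<i'<j$ has $l_{i'i'}=l_{ii}$. Otherwise prescribe $l_{ij}(\gamma)=h_i(\gamma^{-1})$.

Some function occurs three times among the $l_{ii}$. Let $i<j<k$ be its first three occurrences, and put $h=h_i$. Then $l_{ij}=l_{jk}=h$ and $l_{ik}(\gamma)=h(\gamma^{-1})$. By \eqref{e:recip}, we have $l_{im}+l_{jm}+l_{km}=0$ for each $m\in\{i,j,k\}$. Take $x_1=y_iy_jy_k$.
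\end{proof}

\section{The lift modulo $4$}\label{s:four}

Theorem \ref{t:main} is clear in characteristic $2$, where $\mathrm{cd}_2\,G_F\le1$. It is also clear for $n\le2$, since $\GL_2(\FF_2)\cong S_3$ lifts to $\GL_2(\Z)$. From now on $\operatorname{char}F\ne2$ and $n\ge3$. In case (2) we may assume that $\rb$ is irreducible.

Let $E$ be obtained by adjoining $\sqrt{-1}$ to the field cut out by $\rb$. Consider the pairs $(g,Y)$ in which $g\in\G$ has $2$-power order and $Y\in\g^g$ is nilpotent or idempotent. For each pair we include in $S_0$ a separate odd place, unramified in $E$, with Frobenius $g$. We call these places \emph{auxiliary}.

A \emph{local datum} is a family of normalized lifts $\rho_v$ of $\rb|_{G_v}$ for $v\in S_0$. It exists by Proposition \ref{p:local}; at a real place, $\rb|_{G_v}$ is a permutation representation. We freely replace $\rho_v$ by its conjugates under matrices congruent to $1$ modulo $2$.

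Let $s$ be a set-theoretic lift of $\rb$ to $\Z/4$. Write
\begin{equation}\label{e:obs}
s(g)s(h)=(1+2c(g,h))\,s(gh),\qquad \rho_v\equiv(1+2f_v)\,s\pmod 4.
\end{equation}
The class $o_1=(c,(f_v))\in\HH^2(\g)$ vanishes if and only if $\rb$ has a lift $\cG\to\GL_n(\Z/4)$ that agrees with the local datum. As $\rb$ is trivial at split places, $o_1$ lies in $H_1(\G,\g)$.

\subsection{A characteristic class}
Put $\Lambda=(\Z/4)[\eta]/(\eta^2,2\eta)$. A representation $\rho$ over $\Z/4$ and a cocycle $a$ with values in $\g$ define a representation $(1+\eta a)\rho$ over $\Lambda$. Take for $s$ the entrywise lift of matrices. Then \eqref{e:obs} defines a universal cocycle $c$ on $\GL_N(\FF_2)$ and a universal cochain $f$ on $\GL_N(\Z/4)$, with $df=c$.

Scavia proves the following \cite[Theorem 1.7]{Sc}: for a representation $J\to\GL_N(\FF_2)$ of any group, and any $a\in H^1(J,M_N(\FF_2))$, the class $\tr(c\cup a)\in H^3(J,\FF_2)$ is zero. Apply this to $J=\GL_N(\Lambda/2)$ with its tautological cocycle $a$. We get $\tr(c\cup a)=dh_N$ for a cochain $h_N$. Subtracting a cocycle, we may assume that $h_N$ vanishes on $\GL_N(\FF_2)$. For each $N$ there are finitely many choices, so we may choose the $h_N$ compatibly. Then $\tr(f\cup a)+h_N$ defines a class
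\[ \theta\in H^2(\GL_\infty(\Lambda),\FF_2), \]
which is trivial on $\GL_\infty(\Z/4)$. Write $\theta(\rho,a)$ for its pullback under $(1+\eta a)\rho$. This depends only on the class of $a$, and it is zero when that class is zero.

For $a\in H^1(\G,\g)$, the class $\tr(o_1\cup a)\in H^3_c(G_{F,S_0},\FF_2)$ is represented by the pair $(dh_n,(\tr(f_v\cup a)))$. Hence
\begin{equation}\label{e:theta}
\langle o_1,a\rangle=\sum_{v\in S_0}\inv_v\theta(\rho_v,a).
\end{equation}

\begin{lemma}\label{l:theta}
Let $K$ be odd, and let $\rho$ be the lift of a $G_K$-module $V$ given by Proposition \ref{p:local}. If $a\in H^1(K,\End V)$ vanishes on all procyclic subgroups, then $\theta(\rho,a)=0$.
\end{lemma}

\begin{proof}
The Sylow $2$-subgroups of $H$ are procyclic, so we may assume that the cocycle $a$ vanishes on $H$. Its values then lie in $\End_H(V)$ and preserve the radical filtration. By a theorem of Quillen \cite{Q}, the pullback of a cohomology class of $\GL_\infty(\Lambda)$ under a block triangular representation depends only on the diagonal blocks. So we may compute $\theta$ on $\gr\tilde V$.

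Put $\cE=\End_H(\gr V)$. For $A\in\cE$, the matrix $1+\eta A$ commutes with the image of $H$. Commutators in the central extension defined by $\theta$ therefore give an additive map
\[ \chi\colon\cE\to\Hom(H,\FF_2)=\FF_2. \]
If $\chi(\gr a(\varphi))=0$, then the representation of $H\rtimes\varphi^{\Z_2}$ lifts to the central extension, as required.

The map $\chi$ is invariant under $\varphi$. It is also invariant under conjugation by $\cE^\times$, since these automorphisms lift. The $H$-module $\gr V$ is a sum of simple $G$-modules $T$. So by Lemma \ref{l:simple}, the algebra $\End_P(\gr V)$ is a product of matrix algebras over the rings $\End_P(T)$, and $\cE$ is the corresponding product over the rings $\End_H(T)$. Put $C=\prod\End_P(T)$. The reduced trace $\trd\colon\cE\to C^H$ is surjective, and its kernel is spanned by the elements $uAu^{-1}-A$. So $\chi$ factors through $C^H/(\varphi-1)C^H$.

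The $G$-module $\End_P(V)$ is a direct summand of $\End V$. Hence the cocycle $\trd(a)=\trd(\gr a)$, with values in $C$, is a coboundary on each procyclic subgroup. Now $C\otimes\overline{\FF}_2$ is a permutation module, so Shapiro's lemma shows that $\trd(a)=dy$ for some $y\in C$. Since $a$ vanishes on $H$, we have $y\in C^H$. Thus $\trd a(\varphi)\in(\varphi-1)C^H$.
\end{proof}

\subsection{Vanishing of the obstruction}

\begin{proposition}\label{p:four}
In each case of Theorem \ref{t:main} there is a local datum with $o_1=0$ whose members at the auxiliary places are among the lifts of Lemma \ref{l:aux}.
\end{proposition}

\begin{proof}
We first find a local datum for which $o_1$ annihilates $\Sha^1_\omega(\g)$. In cases (1) and (3), take the lifts of Proposition \ref{p:local}. For $a\in\Sha^1_\omega(\g)$, the terms of \eqref{e:theta} at odd places vanish by Lemma \ref{l:theta}. The other terms vanish because $a$ is trivial there.

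In case (2), let $V$ be the simple module given by $\rb$, and let $k=\End_{G_F}(V)$. Proposition \ref{p:local} with $\Delta=k^\times$ gives $W(k)$-linear normalized lifts at the finite places. At real places we use permutation modules over $W(k)$. Then $o_1$ comes from $H_1(\G,\End_kV)$. As $\End_kV$ is self-dual, it suffices to show that a class $a\in H^1(\G,\End_kV)$ that is trivial on cyclic subgroups is zero. For such $a$, the representations $(1+\eta a)\rb$ and $\rb$ over $k[\eta]/(\eta^2)$ have the same trace. Since $V$ is absolutely simple over $k$, they are conjugate by Carayol's theorem \cite[Th\'eor\`eme 1]{Ca}. Hence $a=0$.

By Proposition \ref{p:H2}(3), the restriction of $o_1$ to $\Sha^1_\omega(\g)$ does not depend on the lifts at the auxiliary places. Take $\rho^{(0)}$ there. The annihilator of $\Sha^1_\omega(\g)$ in $H_1(\G,\g)$ is spanned by the $g\otimes Y$ with $g$ of $2$-power order and $Y\in\g^g$. Modulo its radical, the algebra $\g^g$ is a product of matrix algebras over $\FF_2$, so $\g^g$ is spanned by nilpotents and idempotents. Replacing $\rho^{(0)}$ by $\rho^{(-2)}$ at the place attached to $(g,Y)$ adds $g\otimes Y$ to $o_1$. So we can make $o_1$ zero.
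\end{proof}

\subsection{Involutions as inertia}\label{ss:inv}
We now have a lift $\rho_2\colon\cG\to\GL_n(\Z/4)$ that agrees with the local datum. On $G_E$ write $\rho_2=1+2\lambda$, where $\lambda\colon G_E\to\g$ is a homomorphism. Let $E_1/E$ be the quadratic subextension of the $\Z_2$-extension $E(\mu_{2^\infty})/E$.

For each nonzero idempotent $e$, choose a place in $X$ that is inert in $E_1$, taking these above distinct places of $F$. Let $S$ contain the places below them and the places where $\rho_2$ ramifies. Take one place $w$ above each split place of $S$, including the chosen ones. Pick $z_w\in H^1(E_w,\g)$ so that $(\lambda+z_w)(\tau)$ is $e$ at the place chosen for $e$, and $0$ at the others. Put $z_w=0$ at all remaining places above $S$.

Expand the $z_w$ in a basis of idempotents $e_i$, and apply Lemma \ref{l:kummer} with $\Omega=E$ to each coordinate. Take the new places above distinct places of $F$. With the resulting $x_i$, multiply $\rho_2$ by $1+2\Cor_{E/F}\sum(x_i)\otimes e_i$. The new $\rho_2$ still agrees with the local datum, and it has the following property.
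\begin{itemize}
\item[($*$)] Let $R\subset X$ be the finite set of places where $\rho_2$ ramifies. Then $e_w=\lambda(\tau)$ is idempotent for all $w\in R$. Every nonzero idempotent is $e_w$ for some $w\in R$ that is inert in $E_1$.
\end{itemize}

\section{From $\Z/4$ to $\Z_2$}\label{s:higher}

Fix $R$ and the $e_w$. Regard $\det\rho_2$ as a character with values $\pm1$, and put $\delta=\det\rho_2\cdot\eo^{\binom n2}$. Every $\rho_v$ in the local datum has determinant $\delta$. In this section all lifts are required to have determinant $\delta$.

\begin{definition}
Let $m\ge2$. A lift $\rho_m\colon\cG\to\GL_n(\Z/2^m)$ of $\rb$ is \emph{admissible} if
\begin{enumerate}
\item[(i)] it agrees with the local datum;
\item[(ii)] at each $w\in X\smallsetminus R$ it lifts to $\Z_2$;
\item[(iii)] at each $w\in R$ we have $\lambda(\tau)=e_w$, where $\lambda$ is formed from $\rho_m$ modulo $4$.
\end{enumerate}
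It is \emph{good} if moreover at each $w\in R$ it has a lift to $\Z_2$ in which $\tau$ is an involution.
\end{definition}

Condition (ii) is automatic at unramified places. So the $\rho_2$ of \S\ref{ss:inv} is admissible. As in \eqref{e:obs}, a lift satisfying (i) has an obstruction $o(\rho_m)\in\HH^2(\s)$ to being lifted modulo $2^{m+1}$ in agreement with the local datum.

\subsection{Preliminary computations}
Let $\beta$ be the connecting map of the sequence $0\to\s\to\mathfrak{sl}_n(\Z/4)\to\s\to0$, with the action through $\rho_m$. Since $\sqrt{-1}\in E$, for $w\in X$, $y\in E_w^\times$ and $Z\in\s$ we have
\begin{equation}\label{e:beta}
\inv_w\beta\big((y)\otimes Z\big)=[\lambda(\rec_wy),Z].
\end{equation}

\begin{lemma}\label{l:prelim}
Let $\rho_m$ be admissible, and let $\Omega$ be the field generated over $E_1$ by $\mu_{2^{m+1}}$ and the field cut out by $\rho_m$.
\begin{enumerate}
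\item[\rm(1)] We have $\cA=\g\oplus\Gal(E_1/E)$, where the first projection is $\lambda$.
\item[\rm(2)] Let $w\in X$ and $j\ge2$, with $q\equiv1\pmod{2^j}$ and $\det\rho_2$ trivial on $G_w$. Let $Y$ be nilpotent of rank one, and let $\psi\in H^1(E_w,\FF_2)$. Then the representation $1+2^{j-1}\psi Y$ of $G_w$ over $\Z/2^j$ lifts to $\Z_2$.
\item[\rm(3)] If $m=2$ and $w\in R$, then $\inv_wo(\rho_2)=[e_w,\lambda(\sigma)]$. If these invariants all vanish, then $\rho_2$ is good.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The inertia groups at $R$ map onto $\g$ and act trivially on $\mu_{2^\infty}$. Commutators in $\rho_m(G_E)$ have the form $1+4[Y,Y']$ modulo $8$, with arbitrary $Y,Y'\in\g$. So they generate the kernel of $\SL_n(\Z/2^m)\to\SL_n(\Z/4)$. As $\det\rho_m=\delta$, the abelianization of $\Gal(\Omega/E)$ is $\g\times\Gal(E_1(\mu_{2^{m+1}})/E)$. The second factor is cyclic.

(2) We may assume that $Y$ is the matrix unit $e_{12}$, that $\psi(\tau)=1$, and that $\psi(\sigma)=0$. Send $\tau$ to $1+2^{j-1}e_{12}$, and send $\sigma$ to $\mathrm{diag}(q,1,\delta(\sigma)/q,1,\dots,1)$.

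(3) Lift $\tau$ to $1-2\tilde e_w$, with $\tilde e_w$ idempotent. Then $\sigma\tau\sigma^{-1}\tau^{-q}$ is sent to $1+4[e_w,\lambda(\sigma)]$ modulo $8$. If the bracket vanishes, then $\rho_2(\sigma)$ has a lift of determinant $\delta(\sigma)$ that commutes with $\tilde e_w$.
\end{proof}

\subsection{Cancelling the obstruction}

\begin{proposition}\label{p:cancel}
Let $\rho_m$ be admissible, and assume that it is good if $m\ge3$. Then there is a good $\rho_m'\equiv\rho_m\pmod{2^{m-1}}$ with $o(\rho_m')=0$. If $m=2$, this may require changing the local datum at the auxiliary places.
\end{proposition}

\begin{proof}
\emph{Step 1: the divisor.} We have $[e_w,\s]=[e_w,\g]$, because $e_w$ commutes with a matrix of trace $1$. Put $N=\bigoplus_{w\in R}[e_w,\s]\cdot w\subset\s[X]$. By ($*$) the sum map $N\to\s$ is surjective. So $\s[X]_0/(N\cap\s[X]_0)=\s[X]/N$. The class $o(\rho_m)$ has trivial image in $(\s[X]/N)_\G$, by the hypothesis and Lemma \ref{l:prelim}(3). Proposition \ref{p:H2}(2) now gives $U_w\in\s$ with
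\begin{equation}\label{e:div}
o(\rho_m)=\Cor\Big(\sum_{w\in R}[e_w,U_w]\cdot w\Big),\qquad\sum_{w\in R}[e_w,U_w]=0.
\end{equation}
By Lemma \ref{l:matrix} and ($*$), we can add to each $U_w$ an element of $\s$ commuting with $e_w$ so that $\sum e_w\otimes U_w=0$ in $\g\otimes\s$.

\emph{Step 2: the Kummer classes.} Write $U_w=\sum_id_{w,i}Y_i$. Then $\sum_wd_{w,i}e_w=0$ for each $i$. Let $\xi^i_w$ be the non-square unit class if $d_{w,i}=1$, and the trivial class at all other places. By Lemma \ref{l:prelim}(1), these families are balanced for $\Omega$. Choose $x_i$ as in Proposition \ref{p:scholz}, and put $\psi=\sum(x_i)\otimes Y_i\in H^1(E,\s)$.

Let $A$ be the free $\FF_2[\G]$-module with $\FF_2$-basis the pairs $\alpha=(\gamma,i)$, and put $Y_\alpha=\gamma Y_i$. By Shapiro's lemma, the $x_i$ correspond to a cocycle $\kappa=\sum\kappa_\alpha\alpha$ on $\cG$ with values in $A$, such that $\kappa_{(\gamma,i)}|_{G_E}=(\gamma x_i)$. The cocycle $b=\sum\kappa_\alpha Y_\alpha$ represents $\Cor_{E/F}\psi$.

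We may assume that $\kappa$ is identically zero on $G_v$ for $v\in S_0$. Indeed, the global cochains expressing \eqref{e:div} are inflated from a finite Galois extension $\Omega'\supset\Omega$. We include the ramified places of $\Omega'$ in $S$ before choosing the $x_i$. Then $\kappa$ maps $G_{\Omega'}$ onto $A$. So $\kappa|_{G_v}$ is the coboundary of $\kappa(h_v)$ for some $h_v\in G_{\Omega'}$. Conjugating $G_v\to\cG$ by $h_v$ makes $\kappa|_{G_v}$ zero, and it does not change the restrictions of those cochains.

Put $\rho_m'=(1+2^{m-1}b)\rho_m$. It satisfies (i) and (iii). At the places of $X\smallsetminus R$ above $S$ it equals $\rho_m$. At each new ramified place it has the form described in Lemma \ref{l:prelim}(2). So $\rho_m'$ is admissible.

\emph{Step 3: the linear term.} Order the $\alpha$, and choose lifts $\tilde Y_\alpha$ of square zero. If $s$ is a set-theoretic lift of $\rho_m$ of determinant $\delta$, then $\prod_\alpha(1+2^{m-1}\tilde Y_\alpha)^{\kappa_\alpha}\cdot s$ is one of $\rho_m'$. Multiplying out modulo $2^{m+1}$ gives
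\[ o(\rho_m')=o(\rho_m)+\beta(b,0)+\begin{cases}\pi_*(\omega,0)&\text{if }m=2,\\0&\text{if }m\ge3.\end{cases} \]
Here $\pi\colon A\otimes A\to\g$ sends $\alpha\otimes\alpha'$ to $Y_\alpha Y_{\alpha'}$, and
\[ \omega=\kappa\cup\kappa+d\nu,\qquad\nu=\sum_{\alpha<\alpha'}\kappa_\alpha\kappa_{\alpha'}\,\alpha\otimes\alpha'. \]

Connecting maps commute with corestriction. So $\beta(b,0)=\Cor\sum_w\inv_w(\beta\psi)\cdot w$. By \eqref{e:beta}, the coefficient of $w\in R$ is $[e_w,U_w]$. At any other $w\in X$ the coefficient is zero: either one of $\lambda,\psi$ vanishes on $G_w$, or both are unramified. Hence $\beta(b,0)=o(\rho_m)$.

If $m\ge3$, we conclude that $o(\rho'_m)=0$. At $w\in R$, the class $b$ is unramified, with $b(\sigma)=\sum_\gamma\gamma^{-1}U_{\gamma w}$. By \eqref{e:div} we have $[e_w,b(\sigma)]=\inv_wo(\rho_m)=0$. So we can adjust the image of $\sigma$ in the local lift within the centralizer of the involution. Thus $\rho_m'$ is good.

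\emph{Step 4: the quadratic term.} Let $m=2$. The sum of $\nu$ and its transpose is $\kappa\otimes\kappa+\sum\kappa_\alpha\,\alpha\otimes\alpha$. Its differential is the sum of $\kappa\cup\kappa$ and its transpose. So $\omega$ takes values in the module $B$ of symmetric tensors. This is a permutation module, and $\pi(B)\subset\s$.

For $w\in X$, the group $\kappa(G_w)$ has order at most $2$, by Proposition \ref{p:scholz}. Inflation $H^2(\Z/2,\FF_2)\to H^2(E_w,\FF_2)$ is zero, since $\sqrt{-1}\in E$. So $(\omega,0)$ has trivial local invariants, and it lies in $H_1(\G,B)$. By Shapiro's lemma, $o(\rho_2')$ is a sum of terms
\[ g\otimes(1+g)D,\qquad g\in\G\text{ of order }2,\quad D=Y_\alpha Y_{g\alpha}\in\g. \]

Such a term depends only on $\tr D$, because $g\otimes(1+g)\s=0$ in $H_1(\G,\s)$. Choose a basis in which $\rb(g)$ is upper triangular, and replace $D$ by a diagonal matrix of the same trace. Then $Y=(1+g)D$ is nilpotent. At the auxiliary place attached to $(g,Y)$, replace $\rho^{(t)}$ by $\rho^{(t+4)}$. This preserves (i), and by Proposition \ref{p:H2}(3) it adds $g\otimes Y$ to the obstruction. So we can make $o(\rho_2')=0$. Then $\rho_2'$ is good by Lemma \ref{l:prelim}(3).
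\end{proof}

\subsection{Restoring local liftability}

\begin{proposition}\label{p:restore}
A good $\rho_m$ with $o(\rho_m)=0$ lifts to a good $\rho_{m+1}$.
\end{proposition}

\begin{proof}
Choose a lift $\rho_{m+1}$ that satisfies (i), and let $S$ contain its ramified places. Above each split place of $S$ choose one place $w$, and a lift $\rho_w$ of $\rho_m|_{G_w}$ to $\Z_2$ as in the definition of a good lift. Define $z_w\in H^1(E_w,\s)$ by $\rho_w\equiv(1+2^mz_w)\rho_{m+1}$. Put $z_w=0$ at the other places above $S$.

Let $\Omega$ be as in Lemma \ref{l:prelim}. The reciprocity maps give a $\G$-equivariant map
\[ \Phi\colon\bigoplus_{w\mid S\smallsetminus S_0}H^1(E_w,\s)\to\cA\otimes\s,\qquad z\mapsto\sum_w\big(\tau_w\otimes z_w(\sigma_w)+\sigma_w\otimes z_w(\tau_w)\big). \]
It is surjective by ($*$). Let $\mathrm{br}\colon\cA\otimes\s\to\g\otimes\s\to\s$ be the projection followed by the bracket. The class $\beta z_w$ is the local obstruction to lifting $\rho_{m+1}$ one step further. So by \eqref{e:beta} and Proposition \ref{p:H2}(1), the image of $\mathrm{br}\,\Phi(z)$ in $\s_\G$ is zero. Since $\mathrm{br}$ is surjective,
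\[ \Phi(z)\in\ker(\mathrm{br})+\sum_{\gamma\in\G}(\gamma-1)(\cA\otimes\s). \]

We may add to $z$ classes of the following three kinds. The twist of $\rho_{m+1}$ by the corestriction of $z$ still has the required lifts at the split places of $S$.
\begin{enumerate}
\item[(a)] A class $(\gamma-1)z'$. Its corestriction is zero.
\item[(b)] At $w\in R$, an unramified class whose value $Z\in\s$ commutes with $e_w$. It changes $\rho_w(\sigma)$ within the centralizer of $\rho_w(\tau)$. Its image under $\Phi$ is $e_w\otimes Z$.
\item[(c)] At $w\in R$, the class $[\lambda,Y]$ with $Y\in\g$. It conjugates $\rho_w$ by a lift of $1+2^{m-1}Y$. Its image lies in $\ker(\mathrm{br})$ by the Jacobi identity, since $\lambda(\sigma)$ commutes with $e_w$. If $w$ is inert in $E_1$, its component in $\Gal(E_1/E)\otimes\s=\s$ is $[e_w,Y]$.
\end{enumerate}
By Lemma \ref{l:matrix} and ($*$), the images of (b) and (c) span $\ker(\mathrm{br})$. So we may assume that $\Phi(z)=0$.

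Write $z=\sum_i(\xi^i)\otimes Y_i$. Each family $\xi^i$ is balanced. Lemma \ref{l:kummer} gives elements $x_i$, with new places $w_i$ that split in $\Omega$ and lie above distinct places of $F$. Multiply $\rho_{m+1}$ by $1+2^m\Cor_{E/F}\sum(x_i)\otimes Y_i$. The result satisfies the conditions for a good lift except at the $w_i$ and their conjugates. At $w_i$ it sends $\tau$ to $1+2^mY_i$, and $\sigma$ to $1+2^mU_i$ for some $U_i\in\s$.

It remains to remove the $U_i$. Enlarge $S$, and replace $\Omega$ by its compositum with the field cut out by the new $\rho_{m+1}$. The proof of Lemma \ref{l:prelim}(1) shows that $\cA$ is unchanged. Since $\lambda$ vanishes at the $w_i$, every family of unit classes supported on the $w_i$ is balanced. Proposition \ref{p:scholz} therefore gives a class $\psi=\sum(x_j')\otimes Y_j$ that is unramified with value $U_i$ at each $w_i$, and trivial at all other places above $S$. Multiply $\rho_{m+1}$ by $1+2^m\Cor_{E/F}\psi$. At the $w_i$ and at the new ramified places, the result has the form described in Lemma \ref{l:prelim}(2), with $j=m+1$. So it is good.
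\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Start from the admissible $\rho_2$ of \S\ref{ss:inv}, and apply Propositions \ref{p:cancel} and \ref{p:restore} alternately. We obtain lifts $\rho_m$ of $\rb$ for all $m\ge2$, with $\rho_{m+1}\equiv\rho_m\pmod{2^{m-1}}$. The reductions of the $\rho_m$ modulo $2^{m-1}$ form a compatible system. Its limit is a continuous lift $G_F\to\GL_n(\Z_2)$.
\end{proof}

\appendix
\section{Commuting matrices}\label{app}

\begin{lemma}\label{l:matrix}
For $n\ge3$, the kernel of the bracket $\g\otimes\s\to\s$ is spanned by the tensors $e\otimes Z$ with $e^2=e$ and $[e,Z]=0$.
\end{lemma}

\begin{proof}
Dually, let $D\colon\g\to\g/\FF_2$ be a linear map with $D(e)\in[e,\g]+\FF_2$ for every idempotent $e$. We must show that $D=[u,\,\cdot\,]$ for some $u\in\g$. The hypothesis says that both diagonal blocks of $D(e)$ with respect to $e$ are the same scalar. Equivalently, $D(e)+[e,D(e)]$ is scalar. Let $e_{ij}$ be the matrix units and $v_i$ the standard basis vectors. Below, $i,j,l$ are distinct.

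Represent $D(e_{ii})$ by $D_i\in[e_{ii},\g]$. The idempotent $e_{ii}+e_{jj}$ shows that $D_i$ and $D_j$ have the same $(i,j)$-entry $u_{ij}$. Subtracting $[u,\,\cdot\,]$, we may assume that $D$ vanishes on diagonal matrices.

Put $e=e_{ii}+e_{ij}$, and represent $D(e_{ij})=D(e)$ by $Z\in[e,\g]$. Comparing the idempotents $e$ and $e+e_{ll}$, we see that $[e_{ll},Z]$ is scalar, hence zero. So $Z$ lies in the $2\times2$ block indexed by $i,j$, and
\[ D(e_{ij})=a_{ij}e_{ij}+b_{ij}(e_{ii}+e_{jj}+e_{ji}) \]
for some $a_{ij},b_{ij}\in\FF_2$.

Take $e=e_{ii}+e_{ij}+e_{il}$. Its image is spanned by $v_i$, and its kernel contains $v_i+v_j$. Modulo $v_i$, the matrix $D(e)$ sends this vector to $b_{il}v_l$. Hence $b_{il}=0$.

Finally take $e=e_{ij}+e_{il}+e_{jj}+e_{jl}$. Its image is spanned by $v_i+v_j$, and its kernel contains $v_i$ and $v_j+v_l$. The matrix $D(e)=a_{ij}e_{ij}+a_{il}e_{il}+a_{jl}e_{jl}$ kills $v_i$. So it must send $v_j+v_l$ into the image of $e$, which gives $a_{ij}+a_{il}=a_{jl}$. Hence $a_{ij}=d_i+d_j$ for some $d_i\in\FF_2$, and $D$ is the bracket with $\mathrm{diag}(d_1,\dots,d_n)$.
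\end{proof}

\end{document}
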